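# Exact size-energy laws for van der Waals clusters of four, five and more particles

Claude

*Autonomous unpublished manuscript*

## Abstract

Monte Carlo calculations suggest that the scaled size $Y$ of a van der Waals pentamer is a universal function of its scaled binding energy $X$. We determine analytically which parts of this relation are exact. For any $N\ge4$ particles that bind before any of their subsystems, we prove threshold laws that are independent of the masses and potentials, even with singular repulsive cores. For the pentamer, $Y$ is a quadratic polynomial in $X$ followed by a term of order $X^3\ln X$. Its third derivative, divided by the scaled eighth moment of the hyperradius, tends to $-5/192$. In the classical limit, the pentamer line depends on the repulsive wall. Among $n$-6 potentials with $n\ge12$ it shifts by up to 26%, and a modified scaling reduces this spread to less than 0.4%. At every nonzero binding energy, a change of the wall alone can alter the size without altering the energy.

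## Introduction

A barely bound quantum system retains little information about the force that binds it. The mean square size of a shallow dimer is fixed by its binding energy, and three resonant particles form the universal Efimov states [1]. The divergence of three-body radii at threshold has also been studied in detail [2–4].

For four or more particles, the usual argument keeps only the lowest hyperspherical wave. Its centrifugal barrier suggests that $\langle\rho^p\rangle$, the $p$th moment of the hyperradius, stays finite at threshold for $p<3N-7$ [3,5]. Yamashita *et al.* [6] stressed that this argument neglects correlations. They found finite threshold radii numerically for Gaussian potentials, as did Rasmussen *et al.* [7].

Rigorous work concerns the threshold state itself. Gridnev [8] proved that it is normalizable when no subsystem is bound or resonant, and Barth, Bitter and Vugalter [9] bounded its decay. Barth and Bitter [10] obtained its leading term, proportional to $\rho^{-(3N-5)}$, and noted that the coefficient is nonzero for attractive potentials. Their theorem requires locally square-integrable potentials, which excludes the Lennard-Jones (LJ) core. These results do not give the size as a function of the energy.

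Stipanović, Vranješ Markić and Boronat [11] computed this function for van der Waals pentamers by diffusion Monte Carlo. They proposed a line independent of short-range details. It is described by an empirical fit that saturates near $Y=15$, and by $XY^3\approx14.5$ at strong binding.

Here we derive both ends of the line and settle whether it is exactly universal. The halo end is treated for the fully correlated problem, for all $N\ge4$ and arbitrary masses. The main step is to control the wave function and its energy derivatives uniformly down to zero binding.

Section Methods proves these estimates. Section Results treats the halo end, the classical end and the intermediate region, in that order. Section Discussion states the scope of the results.

## Methods

We consider $N\ge3$ particles with masses $m_i$, total mass $M$ and binding energy $B$. As in Ref. [11], $m$ is a mass unit and

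$$\rho^2=\frac1{mM}\sum_{i<k}m_im_kr_{ik}^2,\qquad X=\frac{mB\rho_R^2}{\hbar^2},\qquad Y_p=\frac{\langle\rho^p\rangle}{\rho_R^p},\qquad Y=Y_2. \tag{1}$$

The length $\rho_R$ is obtained from $\rho$ by replacing $r_{ik}^2$ with $\sqrt{2\mu C_6}/\hbar$, where $\mu$ and $C_6$ are the reduced mass and dispersion coefficient of the pair.

In mass-weighted Jacobi coordinates $x\in\mathbb R^D$, with $D=3N-3$ and $|x|=\rho$, the ground state satisfies

$$(H+z)\psi=0,\qquad H=-\Delta+gU,\qquad z=\kappa^2=2mB/\hbar^2. \tag{2}$$

Here $U=(2m/\hbar^2)\sum V_{ik}$, and $g$ is the overall strength, so that $\rho_R^2\propto\sqrt g$. We also put $W=(2m/\hbar^2)\sum|V_{ik}|$ and $\nu=(3N-5)/2$.

Each $V_{ik}(r)$ is continuous for $r>0$, bounded below, and $O(r^{-3})$ at infinity. It may diverge arbitrarily fast at $r=0$. The form domain of $H$ is $\{u\in H^1:\int Wu^2<\infty\}$. By Hardy's inequality, smooth functions vanishing near the collisions are dense in it. Ground states are therefore simple and positive away from the collisions.

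Let $g_N<\infty$ be the largest strength with $H\ge0$. We call the threshold **Brunnian** if, for some $g'>g_N$, no proper subsystem has negative spectrum at strength $g'$. We assume this throughout Methods and take $g_N\le g\le g_0<g'$. Constants $c,C>0$ are independent of $g$ in this range.

**Coercivity.** Apply the IMS localization formula with a Ruelle–Simon partition of unity [12]. For $\rho\ge1$, each piece separates the particles into two groups at mutual distances of at least $c\rho$. Each group has nonnegative energy, so $H(g')\ge-C(1+\rho)^{-2}$.

Now write $H(g)=(1-g/g')(-\Delta)+(g/g')H(g')$. Using $W\le U+C\sum r_{ik}^{-2}$ and Hardy's inequality, we get

$$\int(|\nabla u|^2+gUu^2)\ge c\int(|\nabla u|^2+Wu^2)-C\int\frac{u^2}{(1+\rho)^2}. \tag{3}$$

For $g>g_N$, the ground state is thus an isolated eigenvalue. It is analytic in $g$, and $\psi$ and its $g$-derivatives decay exponentially [13]. The function $z(g)$ is convex, vanishes at $g_N$, and has derivative $-\langle U\rangle>0$. We use $z\in(0,z_0]$ as the parameter.

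**Shell norms.** Let $\mathcal S_1=\{\rho<1\}$ and $\mathcal S_L=\{L/2\le\rho<L\}$ for $L=2,4,8,\dots$. Define

$$\|u\|_L^2=L^{-D}\!\int_{\mathcal S_L}\!u^2,\qquad [u]_L^2=L^{-D}\!\int_{\mathcal S_L}\!\big(u^2+L^2|\nabla u|^2+L^2Wu^2\big).$$

Fix an exponent $q$ larger than all powers that occur below. Put $\|u\|_{(s)}=\sup_L L^s(1+\kappa L)^q\|u\|_L$, and define $[u]_{(s)}$ in the same way.

We study weak solutions of

$$(H+z)u=f+Uv. \tag{4}$$

Test this equation with $\chi^2u$, where $\chi$ equals one on $\mathcal S_L$, is supported in that shell and its neighbours, and has $|\nabla\chi|\le C/L$. Equation (3) gives

$$[u]_L\le C\max_{L/2\le L'\le2L}\big(\|u\|_{L'}+L'^2\|f\|_{L'}+[v]_{L'}\big). \tag{5}$$

**Comparison with free motion.** The Green function of $-\Delta+z$ is

$$G_z=c_D\,\rho^{-2\nu}k(z\rho^2),\qquad k(t^2)=\frac{2^{1-\nu}}{\Gamma(\nu)}\,t^\nu K_\nu(t). \tag{6}$$

For $i<\nu$, the derivative $k^{(i)}(t^2)$ is proportional to $(-1)^it^{\nu-i}K_{\nu-i}(t)$. It is continuous and nonzero at $t=0$, has a fixed sign, and decays exponentially.

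Combining $G_z$ with Hardy's inequality follows Barth and Bitter [10]. To handle singular cores, we first cut them out. Let $\eta=\prod\eta_0(r_{ik})$, with $\eta_0$ smooth, zero for $r<1$ and one for $r>2$. Let $h=\sum(1+r_{ik})^{-2}$. Then

$$(-\Delta+z)(\eta u)=J:=\eta f+hF,\qquad hF=\eta U(v-gu)-2\nabla\eta\cdot\nabla u-u\Delta\eta. \tag{7}$$

We have $|F|\le C|\nabla u|+C(|u|+|v|)\sum r_{ik}^{-1}$. Hardy's inequality on a shell gives

$$\|F\|_L+\|(1-\eta)u\|_L\le CL^{-1}\big([u]_L+[v]_L\big). \tag{8}$$

The factor $h$ gains a further power of $L$. Indeed, $(1+r)^{-2}\in L^2(\mathbb R^3)$ and $H^2(\mathbb R^3)\subset L^\infty$. Rescale the shell to unit size and apply this in the three directions of each pair. This yields

$$\|hw\|_L\le CL^{-3/2}\sum_{i=0}^2L^i\|\nabla^iw\|_L. \tag{9}$$

Set $\phi_L=L^2\|f\|_L+L^{1/2}\|F\|_L$. Taking $w=1$ gives $\int_{\mathcal S_L}|J|\le CL^{2\nu}\phi_L$. We claim that

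$$\|G_z*J\|_L\le C(1+\kappa L)^{-q}\!\sum_{L'\le L/4}\!(L'/L)^{2\nu}\phi_{L'}+C\!\sum_{L'\ge L/2}\!\phi_{L'}. \tag{10}$$

For $L'\le L/4$ and $L'\ge4L$, use the bound on $\int|J|$ together with $G_z\le C\rho^{-2\nu}(1+\kappa\rho)^{-q}$. For the remaining three shells, pair with a function $\varphi$ supported in $\mathcal S_L$ and apply Eq. (9) to $w=G_z*\varphi$. On these shells, Young's inequality and Plancherel's theorem give $L^i\|\nabla^iw\|_{L'}\le CL^2\|\varphi\|_L$ for $i\le2$. This proves Eq. (10).

If $\phi_L\le L^{-s}(1+\kappa L)^{-q}$, summing the geometric series gives

$$\|G_z*J\|_{(s)}\le C\qquad(0<s<2\nu), \tag{11}$$

$$\Big\|\Big(G_z*J-G_z\!\int\! J\Big)\mathbf 1_{\rho\ge1}\Big\|_{(s)}\le C\qquad(2\nu<s<2\nu+1). \tag{12}$$

For Eq. (12), the mean value theorem applied to $G_z(x-y)-G_z(x)$ supplies an extra factor $L'/L$ in the first sum of Eq. (10).

Fix a smooth nonzero function $\chi_0\ge0$ with compact support away from the collisions.

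**Lemma 1.** *Let $0<s<2\nu$ and $0<z\le z_0$. Every solution of Eq. (4) with $[u]_{(s)}<\infty$ satisfies*

$$[u]_{(s)}\le C\Big(\|f\|_{(s+2)}+[v]_{(s)}+\Big|\int\chi_0u\Big|\Big).$$

*Proof.* Since $u$ decays, $\eta u=G_z*J$. Equations (5), (8) and (11) give

$$[u]_{(s)}\le C\big(\|f\|_{(s+2)}+[v]_{(s)}+[u]_{(s-1/2)}\big). \tag{13}$$

This holds also at $z=0$, for any solution that decays like some power.

Shells with $L>L_0$ contribute at most $L_0^{-1/2}[u]_{(s)}$ to the last term, and are absorbed on the left when $L_0$ is large. By Eq. (5), we may therefore replace that term by $\|u\|_{L^2(\rho<2L_0)}$.

If the lemma fails, there is a sequence with $[u]_{(s)}=1$ for which the right side of the lemma tends to zero. Along a subsequence, $z$ converges in $[0,z_0]$ and $u$ converges locally in $L^2$. The limit is nonzero and satisfies $(H+z)u=0$ and $\int\chi_0u=0$.

Iterating Eq. (13) shows that all its norms with $s<2\nu$ are finite. Since $2\nu>D/2$, it belongs to the form domain. It is therefore a ground state and has a fixed sign, which contradicts $\int\chi_0u=0$. ∎

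**Lemma 2.** *Normalize by $\int\chi_0\psi=1$, and put $u_i=\partial_z^i\psi$. There is an amplitude $a(z)$, with a nonzero limit as $z\to0$, such that for every integer $0\le i<\nu$,*

$$|g^{(i)}(z)|+[u_i]_{(2\nu-2i)}+\big\|(u_i-a\,\partial_z^iG_z)\mathbf 1_{\rho\ge1}\big\|_{(2\nu-2i+1/4)}\le C. \tag{14}$$

*Proof. The case $i=0$.* Lemma 1 bounds $[\psi]_{(2\nu-1/4)}$. By Eq. (8), Eq. (12) applies with $s=2\nu+1/4$ and $a=\int J$. Equation (5) then bounds $[\psi]_{(2\nu)}$.

As $z\to0$, compactness and uniqueness give $\psi\to\psi_*$, strongly in $L^2$ and weakly in $H^1$. Here $\psi_*$ is the positive ground state of $H(g_N)$. The shell bounds give $a(z)\to a(0)$, and the estimates pass to the limit.

*The amplitude is nonzero.* The collisions have codimension three. For any $\delta>0$, we can therefore choose a smooth function $\varphi$ on the unit sphere that vanishes near them, with $\int\varphi^2=1$ and $\int|\nabla\varphi|^2\le\delta$.

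Let $y(\rho)=\int\varphi^2\ln\psi_*\,d\omega$. Average the identity $\Delta\ln\psi_*+|\nabla\ln\psi_*|^2=g_NU$ against $\varphi^2$, and complete the square in the angular gradient. Since $U=O(\rho^{-3})$ on the support of $\varphi$, for large $\rho$ we obtain

$$y''+(2\nu+1)y'/\rho+y'^2\le2\delta/\rho^2 .$$

Thus $\xi=\rho y'$ obeys $\rho\xi'\le2\delta-2\nu\xi-\xi^2$. If $\xi$ fell below $-2\nu-\delta/\nu$, it would reach $-\infty$ at finite $\rho$. Hence Jensen's inequality gives

$$\int\varphi^2\psi_*\,d\omega\ge e^y\ge c\,\rho^{-2\nu-\delta/\nu}.$$

For $\delta<\nu/4$, this is incompatible with Eq. (14) if $a(0)=0$.

*Induction on $i$.* Differentiating Eq. (2) shows that $u_i$ solves Eq. (4) with

$$f=-iu_{i-1},\qquad v=-\sum_{l=1}^i\binom il g^{(l)}u_{i-l},\qquad \int\chi_0u_i=0 .$$

Pairing with $\psi$ gives $\int\psi(f+Uv)=0$. The coefficient of $g^{(i)}$ in this identity is $-\int U\psi^2\ge g^{-1}\int|\nabla\psi|^2\ge c$. All other terms are bounded by $C\sum_LL^{2i-2\nu}$, which is finite. So $g^{(i)}$ is bounded, and Lemma 1 bounds $[u_i]_{(2\nu-2i)}$.

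Finally,

$$\eta u_i=-iG_z*(\eta u_{i-1})+G_z*(hF).$$

By Eqs. (8) and (11), the last term and $(1-\eta)u_i$ are bounded in $\|\cdot\|_{(2\nu-2i+1/2)}$. In the first term, insert Eq. (14) for $i-1$ and use $-iG_z*\partial_z^{i-1}G_z=\partial_z^iG_z$. Equation (11) controls the remainder. The part of $\partial_z^{i-1}G_z$ inside the unit ball contributes only $O(\rho^{-2\nu}(1+\kappa\rho)^{-q})$ for $\rho\ge1$. This proves Eq. (14). ∎

## Results

**First**, we obtain the **universal laws at the halo end**. They apply equally to homogeneous and mixed clusters.

**Theorem 1.** *Let $N\ge4$, let the threshold be Brunnian, and put $j=\lceil(3N-9)/2\rceil$. The following hold as $X\to0$.*

*(a) $Y_p$ has a finite limit for $0\le p<3N-7$. It diverges as $\ln(1/X)$ for $p=3N-7$, and as $X^{-(p-3N+7)/2}$ for larger $p$. For $p>3N-7$,*

$$X\,\frac{Y_{p+2}}{Y_p}\longrightarrow\frac{(p+2)\left[(p+2)^2-(3N-5)^2\right]}{8(p+3)}. \tag{15}$$

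*(b) The derivatives of $Y(X)$ of order below $j$ have finite limits. The $j$th derivative diverges according to*

$$\frac{1}{Y_{2j+2}}\frac{d^jY}{dX^j}\longrightarrow\gamma_N=(-1)^j\prod_{l=2}^{j+1}\frac{2l+1}{l(l+\nu)}. \tag{16}$$

*The first non-analytic term of $Y$ is therefore of order $X^{(3N-9)/2}$, multiplied by $\ln X$ when $N$ is odd.*

In particular, $\gamma_4=70/429$ and $\gamma_5=-5/192$. Integrating Eq. (16) gives

$$N=4:\qquad Y=b_0+b_1X+\tfrac{280}{1287}\,X^2\,Y_6\,[1+o(1)], \tag{17}$$

$$N=5:\qquad Y=b_0+b_1X+b_2X^2-\tfrac{5}{1152}\,X^3\,Y_8\,[1+o(1)]. \tag{18}$$

Here $Y_6\propto X^{-1/2}$ for the tetramer, $Y_8\propto\ln(1/X)$ for the pentamer, and the $b_i$ are finite constants of the system. For the pentamer, Eq. (15) also gives $XY_{12}/Y_{10}\to66/13$.

*Proof.* Put $I_p=\int\rho^p\psi^2$ and $\beta=p+2i+2-2\nu$, with $i<\nu$. The product rule and Lemma 2 give

$$\partial_z^iI_p=\alpha(z)\int_1^\infty\!\rho^{\beta-1}(k^2)^{(i)}(z\rho^2)\,d\rho+O\Big(\sum_LL^{\beta-1/4}(1+\kappa L)^{-q}\Big).$$

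The factor $\alpha\propto a^2$ is independent of $p$ and $i$, and has a positive limit. There are three cases.

- If $\beta<0$, the derivative is bounded. For $i=0$, it converges by dominated convergence over the shells.
- If $\beta=0$, it is asymptotic to $\alpha\,(k^2)^{(i)}(0)\ln(1/\kappa)$.
- If $\beta>0$, it is asymptotic to $\alpha\,\kappa^{-\beta}\mathcal M_i(\beta)$, where $\mathcal M_i(\beta)=\int_0^\infty t^{\beta-1}(k^2)^{(i)}(t^2)\,dt$.

The standard integral of $K_\nu^2$ [14] gives

$$\mathcal M_0(\beta)=\frac{2^{\beta-1}\,\Gamma(\beta/2)\,\Gamma(\beta/2+\nu)^2\,\Gamma(\beta/2+2\nu)}{\Gamma(\nu)^2\,\Gamma(\beta+2\nu)},$$

and hence

$$\frac{\mathcal M_0(\beta+2)}{\mathcal M_0(\beta)}=\frac{\beta(\beta+2\nu)(\beta+4\nu)}{4(\beta+2\nu+1)}. \tag{19}$$

With $\beta=p+2-2\nu$ and $X=z\rho_R^2/2$, this proves (a).

For $\beta>2j$, integration by parts gives $\mathcal M_j(\beta)=\mathcal M_0(\beta-2j)\prod_{i=1}^j(i-\beta/2)$. Together with Eq. (19),

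$$\frac{\mathcal M_j(\beta)}{\mathcal M_0(\beta)}=\prod_{i=1}^j\frac{-2(\beta+2\nu-2i+1)}{(\beta+2\nu-2i)(\beta+4\nu-2i)}. \tag{20}$$

Since $j<\nu$, analyticity extends this identity to all $\beta>0$. As $\beta\to0$, its left side tends to $(k^2)^{(j)}(0)$, so it also covers the logarithmic case.

The quantities $\partial_z^jI_2$ and $I_{2j+2}$ have the same index $\beta=2j+4-2\nu$. This index is $0$ for odd $N$ and $1$ for even $N$. Substituting $l=j+2-i$ in Eq. (20) shows that their ratio tends to $2^{-j}\gamma_N$.

The lower derivatives of $I_2$ are bounded, as are the derivatives of $I_0$ and $g$ up to order $j$. Dividing by $I_0$ and changing variables from $z$ to $X$ therefore gives

$$\frac{d^jY}{dX^j}=\frac{2^j\,\partial_z^jI_2}{\rho_R^{2j+2}I_0}\,[1+o(1)]+O(1).$$

This proves Eq. (16). The divergence is integrable at $X=0$, so the lower derivatives converge. ∎

As a check, for $N=5$ one has $k(\zeta)=1-\zeta/16+\zeta^2/384-\zeta^3/9216+o(\zeta^3)$. This gives $8(k^2)'''(0)=-5/192$ directly. Setting $N=2$ and $p=0$ in Eq. (15) formally recovers the dimer law $XY=1/4$.

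Equation (15) is the value one would compute from the lowest hyperspherical wave [3,5]. The theorem shows that correlations do not change it. It also shows that the plateau is reached with finite slope. The fit of Ref. [11] departs from its plateau as $X^{0.883}$, so it cannot be the asymptotic form.

For van der Waals potentials with a repulsive core, Brunnian thresholds have been found numerically [11,15]. For purely attractive potentials, such as $-C_6/(r^6+r_0^6)$, we can prove the property for every $N$.

**Proposition.** *For identical particles with a nonzero continuous potential $-C(1+r)^{-6}\le V\le0$, one has $g_2>g_3>g_4>\cdots$. Theorem 1 therefore applies for every $N\ge4$.*

*Proof.* At $g_2$, the pairs have a zero-energy resonance. For nonpositive potentials decaying faster than $r^{-3}$, the three-body system then has infinitely many negative eigenvalues [16]. Hence $g_3<g_2$.

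Suppose that $g_N<g_{N-1}$. Lemma 2 supplies a normalized zero-energy state $\psi_*(\mathbf x,\mathbf y)$. Here $\mathbf x$ describes the first $N-1$ particles and $\mathbf y$ the last one. We use the standard device of adding a conditionally independent copy of the last particle:

$$\Psi=\frac{\psi_*(\mathbf x,\mathbf y)\,\psi_*(\mathbf x,\mathbf y')}{\sqrt{n(\mathbf x)}},\qquad n=\int\psi_*^2\,d\mathbf y .$$

The gradient of $\ln(\psi_*/\sqrt n)$ with respect to any of the first $N-1$ positions has zero conditional mean. The cross terms in the kinetic energy thus vanish. Writing $\mathcal E_N$ for the energy expectation at strength $g_N$,

$$\mathcal E_{N+1}(\Psi)=2\mathcal E_N(\psi_*)-\mathcal E_{N-1}(\sqrt n)+g_N\langle V(|\mathbf y-\mathbf y'|)\rangle<0 .$$

The three terms are zero, nonpositive and negative, respectively. Hence $g_{N+1}<g_N$. ∎

**Second**, we determine the **classical end** for identical particles with $n$-6 (Mie) potentials,

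$$V=\epsilon\,[e(s)-1],\qquad e(s)=1+\frac{6s^{-n/2}-ns^{-3}}{n-6},\qquad s=\frac{r^2}{r_m^2}.$$

These have depth $\epsilon$, minimum at $r_m$, and $C_6=n\epsilon r_m^6/(n-6)$. The LJ potential is the case $n=12$.

**Theorem 2.** *For five particles and every $n\ge12$, as $\epsilon\to\infty$,*

$$XY^3\longrightarrow\frac{2(n-6)}{n}\,F_n,\qquad 14.22<F_n<14.38. \tag{21}$$

*As $n\to\infty$, $F_n\to(7/6)^3(9+27/512)$. For three and four particles, the limits of $XY^3$ are $3(n-6)/n$ and $9(n-6)/n$.*

*Proof. Reduction to geometry.* Let $\overline{r^2}$ be the mean square distance averaged over all pairs. Equation (1) gives the exact identity

$$XY^3=\frac{N-1}{2}\,\frac{B\,(\overline{r^2})^3}{C_6}. \tag{22}$$

In units of $\epsilon$ and $r_m$, the Hamiltonian is $-\Lambda\Delta+\Phi$, with $\Lambda\to0$. Let $-b=\min\Phi$. Localized trial functions give $B/\epsilon\to b$, and hence $\langle\Phi+b\rangle\to0$.

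The tail is attractive, so splitting a classical cluster costs energy. Thus $\Phi\ge-b+2\delta$ for $\rho>\rho_0$, with some $\delta>0$. Testing the Schrödinger equation with $(\rho-\rho_0)_+^2\psi$ gives $\langle(\rho-\rho_0)_+^2\rangle\le\Lambda/\delta$ for small $\Lambda$. The distribution and its second moment therefore concentrate on the minimizers of $\Phi$.

At a minimizer, stationarity under dilation gives $b=\sum s_{ik}^{-3}$. If the minimizer is unique up to symmetry, and $\bar s$ is the average of its $s_{ik}$, then

$$XY^3\to\frac{N-1}{2}\,\frac{n-6}{n}\,F,\qquad F=\bar s^{\,3}\sum s_{ik}^{-3}.$$

The triangle and tetrahedron give $F=3$ and $F=6$. For five LJ particles, the minimizer is known to be a bipyramid [17], with a computer-assisted proof [18]. We need uniqueness and bounds for all $n\ge12$.

*Locating the minimizer.* From $e=1-s^{-3}[1+3\int_1^st^{2-n/2}dt]$, we see that $e$ increases with $n$. Hence

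$$e(s)\ge(1-s^{-3})^2=(s-1)^2\theta(s)^2,$$

where $\theta=s^{-1}+s^{-2}+s^{-3}$ is decreasing. For $s>1$, we also have $e\le1-s^{-3}$ and $0<e'\le6s^{-4}$.

Comparison with the equilateral bipyramid shows that a minimizer has $\sum e\le e(8/3)<0.948$. Its largest squared distance, labelled $S=s_{12}$, is therefore at most $8/3$.

Five points in space admit coefficients with $\sum c_i=0$, $\sum c_i\mathbf r_i=0$ and $\sum c_i^2=1$. It follows that $\sum_kc_ks_{ik}$ is independent of $i$, and that

$$\sum_{i<k}2c_ic_k(s_{ik}-1)=1. \tag{23}$$

Cauchy–Schwarz gives $\sum_{i<k}(2c_ic_k)^2\le8/5$ and $2c_1c_2\le3/5$. If $S\le1.6$, the left side of Eq. (23) would be at most $\sqrt{1.6\times0.948}/\theta(1.6)<0.98$. So $S>1.6$.

The other nine values of $e$ sum to at most $e(8/3)-e(S)$, which is at most $2(S^{-3}-27/512)$. Define $t\ge1$ by equating the latter to $(1-t^{-3})^2$. The nine squared distances then satisfy $s\le t$ and $\sum(s-1)^2\le(t-1)^2$. Equation (23) implies

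$$S\ge8/3-2.11\,(t-1).$$

Since $t$ decreases with $S$, this bound can be iterated:

| $S\ge$ | 1.60 | 1.86 | 2.19 | 2.40 | 2.50 |
|---|---|---|---|---|---|
| $t\le$ | 1.380 | 1.223 | 1.122 | 1.077 | 1.056 |

Thus $S\ge2.5$, and the nine short pairs have $|s-1|\le0.056$. Equation (23) then gives $c_1c_2\ge0.278$. It also shows that points 1, 3, 4 and 5 are not coplanar, so $c$ is unique up to sign.

*Symmetry and uniqueness.* Form the stress matrix of rigidity theory [19], with off-diagonal entries $e'(s_{ik})$ and zero row sums. Force balance makes each row proportional to $c$. Since the matrix is symmetric,

$$e'(s_{ik})=\lambda c_ic_k,\qquad 0<\lambda\le\frac{6\times2.5^{-4}}{0.278}<0.553.$$

In particular, $|e'|<0.277$ for every pair. With $\tau=s^{3-n/2}$,

$$e'=\frac{3n}{n-6}s^{-4}(1-\tau),\qquad e''=\frac{3n}{n-6}s^{-5}\big[(n/2+1)\tau-4\big].$$

The short pairs therefore lie in the interval defined by $s\le1.056$ and $\tau\ge0.88$. This interval contains $s=1$, and on it $e''\ge0.8n>9$.

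Take $\{i,k\}=\{1,2\}$ or $\{i,k\}\subset\{3,4,5\}$. Since $\sum_lc_ls_{il}$ is independent of $i$,

$$|c_i-c_k|\,s_{ik}=\Big|\sum_{l\ne i,k}c_l(s_{il}-s_{kl})\Big|\le\frac\lambda9\,|c_i-c_k|.$$

Hence $c_i=c_k$, and $c\propto(3,3,-2,-2,-2)$. The minimizer is a symmetric bipyramid. Its six apex edges have squared length $s_a$, and its three base edges have squared length $s_b$, where

$$e'(s_a)=-\tfrac23e'(S),\qquad e'(s_b)=\tfrac49e'(S),\qquad S=4s_a-\tfrac43s_b. \tag{24}$$

For $S\ge2.5$, we have $|e''(S)|\le24S^{-5}<0.25$. The map from $S$ to $4s_a-\frac43s_b$ thus has Lipschitz constant below $0.1$, and the solution is unique.

Equation (24) gives $0\le1-s_a\le0.0114$ and $0\le s_b-1\le0.0076$. So $w=s_b/s_a$ lies in $[1,1.02]$, and

$$F_n=\big[6+3w^{-3}+(4-4w/3)^{-3}\big](1+w/6)^3 .$$

On this interval, the right side decreases from $14.375\ldots$ to $14.224\ldots$. Finally, $e''\ge0.8n$ implies $w\to1$ as $n\to\infty$. ∎

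For LJ pentamers, Eq. (24) gives $s_a\approx0.9958$, $s_b\approx1.0029$ and $XY^3\to14.32$. This replaces the unrelaxed estimate 14.5 of Ref. [11].

For steep walls the limit approaches 28.75, so the size at equal scaled energy is 26% larger. The collapse is restored by replacing $C_6$ with $2\epsilon r_m^6$ in the scaling length. Then $XY^3\to F_n$, and the asymptotic sizes for all $n\ge12$ agree to better than 0.4%.

**Third**, we show that the line is **not exactly universal at any nonzero energy**.

**Theorem 3.** *Consider $N\ge2$ identical particles with a Mie potential, $n>6$, whose ground state lies below the continuum. Let $I$ be any open interval of pair distances. Small smooth changes of the potential supported in $I$ produce points $(X,Y)$ that fill a two-dimensional neighbourhood of the original point.*

*Proof.* Let $\mathcal H$ be the Hamiltonian, $\psi$ its normalized ground state and $E=-B$. Let $\varphi\perp\psi$ solve

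$$(\mathcal H-E)\varphi=(\rho^2-\langle\rho^2\rangle)\psi .$$

First-order perturbation theory gives $\delta E=\int P\,\delta V\,dr$ and $\delta\langle\rho^2\rangle=\int Q\,\delta V\,dr$, where

$$P(r)=\sum_{i<k}\int\psi^2\,\delta(r-r_{ik})\,dx,\qquad Q(r)=-2\sum_{i<k}\int\varphi\psi\,\delta(r-r_{ik})\,dx .$$

Both functions are real analytic for $r>0$. To see this, dilate the coordinates by $\exp\vartheta$. The three terms of $\mathcal H$ are multiplied by $\exp(-2\vartheta)$, $\exp(-n\vartheta)$ and $\exp(-6\vartheta)$. For small complex $\vartheta$, they form an analytic family on a fixed form domain.

The dilated $\psi$ is therefore analytic in $H^1$, also with a small exponential weight [13]. Applying the reduced resolvent shows that the dilated $\varphi$ is analytic in $H^1$ as well. Restriction to $r_{ik}=r$ is continuous on $H^1$, so $P(r\exp\vartheta)$ and $Q(r\exp\vartheta)$ are analytic in $\vartheta$.

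Taking $m$ to be the particle mass, so that $\sum r_{ik}^2=N\rho^2$, we have

$$\int P\,dr=\binom N2,\qquad\int Q\,dr=0,\qquad\int r^2Q\,dr=-2N\langle\varphi,(\mathcal H-E)\varphi\rangle<0 .$$

Hence $P$ and $Q$ are linearly independent on $(0,\infty)$. By analyticity, they are independent on $I$.

We can thus choose two perturbations supported in $I$ that change $(E,\langle\rho^2\rangle)$ in independent directions. They leave $C_6$ unchanged, and the inverse function theorem completes the proof. ∎

The interval $I$ may lie entirely inside the repulsive wall. The theorem gives no lower bound on the deviations. It is consistent with the close numerical collapse found in Ref. [11], and at unitarity by Yan and Blume [20].

## Discussion

The size-energy relation has an exactly universal part for every $N\ge4$, given by Eqs. (15) and (16). These laws involve high moments, which probe configurations where the particles move freely. They hold for any masses, any repulsive core in the stated class, and any tail that decays at least as $r^{-3}$. The full line $Y(X)$ is only approximately universal, and Eq. (21) measures its dependence on the wall at strong binding.

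Theorem 2 suggests one numerical check. For argon, $2\epsilon r_m^6/C_6\approx1.8$ and $r_m\approx3.76$ Å [21], so the pentamer would be expected above the LJ line. The value $\langle r^2\rangle=14.67$ Å$^2$ in Ref. [11] puts it close to that line. However, this value is below the rigid-bipyramid average of 16.5 Å$^2$, and near a single squared bond length. A recalculation averaged over all ten pairs would be useful. This observation is not part of the proofs.

Some questions remain open. We have not computed the plateau $b_0$ or the sign of the slope $b_1$. The Brunnian hypothesis of Theorem 1 is proved here for attractive potentials, while for LJ clusters it rests on numerical evidence. Thresholds at which a bound fragment survives are not covered. Theorems 2 and 3 do not use the Brunnian hypothesis.
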